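\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SSS}{\mathcal S}
\newcommand{\GS}{\mathcal S^*_{\dagger}(\mathbb R^n)}
\newcommand{\GSd}{\mathcal S'^*_{\dagger}(\mathbb R^n)}
\newcommand{\FL}{\mathcal F L^1_{\nu_E}}
\newcommand{\Eloc}{E_{\operatorname{loc}}}

\begin{document}

\title[The Discrete Characterisation of Amalgam Spaces]
{A Short Proof of the Discrete Characterisation of Quasianalytic Wiener Amalgam Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

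\begin{abstract}
We give a short proof of the theorem of Dimovski and Prangoski which describes the Wiener amalgam spaces of (quasi)analytic ultradistributions in terms of uniformly concentrated partitions of unity. Inserting the partition twice and taking the geometric mean of two product estimates reduces the theorem to H\"older's inequality. The proof needs no factorisation theorem for Gelfand-Shilov spaces, and as a result the hypothesis $(M.2)^*$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a Wiener amalgam space $W(E,L^p_{\eta})$ can be computed in two ways. One may slide a window $\chi$ over $\RR^n$ and take the weighted $L^p$ norm of $x\mapsto\|fT_x\chi\|_E$, or one may cut $f$ by a partition of unity $\{\psi_{\lambda}\}_{\lambda\in\Lambda}$ and take the weighted $\ell^p$ norm of $\lambda\mapsto\|f\psi_{\lambda}\|_E$. For compactly supported windows and partitions, the equivalence of the two is due to Feichtinger \cite{feich} (see \cite{feich-survey} for a recent survey). Quasianalytic test spaces contain no such functions. For this setting, Dimovski and Prangoski introduced the \textit{uniformly concentrated partitions of unity}, whose members only decay away from given points $y_{\lambda}$, and showed that the equivalence persists \cite[Theorem 3.15]{DP}. Their local components are the translation-modulation invariant Banach spaces of \cite{DPPV} and the duals of these.

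The difficulty is to bound the continuous norm by the discrete one. In the expansion $fT_x\chi=\sum_{\lambda}f\psi_{\lambda}T_x\chi$, the factor $\psi_{\lambda}$ has to be paired with $f$ to produce the discrete norm, but it also has to be paired with $T_x\chi$ to produce decay in $x-y_{\lambda}$. The proof in \cite{DP}, which is the only one we know of, uses the first pairing for $y_{\lambda}$ near $x$ and the second for $y_{\lambda}$ far from $x$. After a change of window, the far terms are absorbed into the left hand side. This presupposes that the continuous norm is finite, so an approximation argument follows. Both inclusions are proved there with the help of the factorisation theorem of Debrouwere, Prangoski and Vindas \cite[Corollary 7.10]{DPV}, which requires an additional condition, $(M.2)^*$, on one of the defining sequences. Partitions without compact support were treated earlier by Romero \cite{romero} in the context of coorbit spaces, by truncating to a large neighbourhood and inverting the resulting operator.

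In this article we insert the partition twice, so that both pairings are available at once. Each term can then be written in two ways,
$$
f\varphi\psi_{\lambda}\psi_{\mu}=(f\psi_{\lambda})(\varphi\psi_{\mu})=(f\psi_{\mu})(\varphi\psi_{\lambda}),
$$
and the geometric mean of the two resulting bounds gives
$$
\|f\varphi\|_E^{1/2}\leq\sum_{\lambda\in\Lambda}\|f\psi_{\lambda}\|_E^{1/2}\,\|\varphi\psi_{\lambda}\|_{\FL}^{1/2},
$$
where $\FL$ is the Fourier-Beurling algebra that acts on $E$. With $\varphi=T_x\chi$, this bounds $\|fT_x\chi\|_E$ pointwise by a rapidly convergent sum involving only the numbers $\|f\psi_{\lambda}\|_E$. Factorisation, absorption and approximation all become unnecessary. We obtain the whole of \cite[Theorem 3.15]{DP}, without $(M.2)^*$, and the independence of the window comes out as a consequence.

Taking the geometric mean of the bounds from two groupings of a product is the device behind the Cotlar-Stein lemma \cite[Chapter VII, \S 2]{stein}. For the easier, reverse inequality we use the standard reproducing formula which serves in \cite[Proposition 3.12]{DP} to change the window. No result of \cite{DP} is assumed: besides textbook analysis, we use only the module property of $E$ from \cite{DPPV}.

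\section{Preliminaries}

Let $\{M_p\}_{p\in\NN}$ and $\{A_p\}_{p\in\NN}$ be positive sequences with $M_0=M_1=A_0=A_1=1$. We assume that, for some $c_0,H,L_0\geq1$,
\begin{itemize}
\item[$(M.1)$] $M_p^2\leq M_{p-1}M_{p+1}$, $p\geq1$;
\item[$(M.2)$] $M_{p+q}\leq c_0H^{p+q}M_pM_q$, $p,q\in\NN$;
\item[$(M.6)$] $p!\leq c_0L_0^pM_p$, $p\in\NN$;
\end{itemize}
and that the same holds for $\{A_p\}_{p\in\NN}$. Condition $(M.1)$ implies $M_pM_q\leq M_{p+q}$. The associated functions $M(\rho)=\sup_{p}\ln(\rho^p/M_p)$ and $A(\rho)=\sup_{p}\ln(\rho^p/A_p)$, $\rho\geq0$, are non-negative and non-decreasing. From $(M.2)$ with $q=p$, and from $e^{A(\rho)}\geq\max\{1,\rho^{n+1}/A_{n+1}\}$, we get
\begin{equation}\label{assoc}
2A(\rho)\leq A(H\rho)+\ln c_0\quad\mbox{and}\quad e^{-A(h|x|)}\leq C_h(1+|x|)^{-n-1},
\end{equation}
for $\rho\geq0$, $h>0$ and $x\in\RR^n$; likewise for $M(\cdot)$.

For $h>0$, let $\SSS_h$ be the Banach space of smooth functions on $\RR^n$ with finite norm
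$$
\sigma_h(\varphi):=\sup_{\alpha\in\NN^n}\sup_{t\in\RR^n}\frac{h^{|\alpha|}e^{A(h|t|)}|\partial^{\alpha}\varphi(t)|}{M_{|\alpha|}}.
$$
These norms increase with $h$. The Gelfand-Shilov space $\GS$ is the Fr\'echet space $\bigcap_{h>0}\SSS_h$ in the Beurling case and the inductive limit $\bigcup_{h>0}\SSS_h$ in the Roumieu case; its strong dual is $\GSd$. Where the two cases differ, the Roumieu version is given in parentheses. We write $T_xf=f(\cdot-x)$ and $M_{\xi}f=e^{2\pi i\xi\,\cdot}f$, and we use the Fourier transform $\mathcal Ff(\xi)=\int_{\RR^n}e^{-2\pi ix\xi}f(x)dx$. The value of the constant $C$ may change from one occurrence to the next.

A \textit{weight of class $\dagger$} is a measurable function $\eta:\RR^n\rightarrow(0,\infty)$ such that, for some $\tau>0$ (resp., for every $\tau>0$) and a corresponding $C$,
\begin{equation}\label{weight}
\eta(x+y)\leq C\eta(x)e^{A(\tau|y|)},\quad x,y\in\RR^n.
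\end{equation}
The space $L^p_{\eta}$ is normed by $\|g\eta\|_{L^p}$. We let $L^{\infty}_0$ consist of those $F\in L^{\infty}(\RR^n)$ for which $\|F\|_{L^{\infty}(\RR^n\setminus K)}$ can be made arbitrarily small by the choice of a compact set $K$, and we let $\mathcal C_{\eta,0}$ consist of the continuous $g$ with $g\eta\in L^{\infty}_0$.

\begin{lemma}\label{leibniz}
Let $h>0$, $l:=2Hh$ and $\varphi,\chi\in\SSS_l$.
\begin{itemize}
\item[$(i)$] $\sigma_h(\varphi T_y\chi)\leq c_0\sigma_l(\varphi)\sigma_l(\chi)e^{-A(h|y|)}$, for all $y\in\RR^n$.
\item[$(ii)$] The mapping $\RR^n\rightarrow\SSS_h$, $y\mapsto T_y\chi$, is continuous.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r:=\max\{|t|,|t-y|\}$. The Leibniz rule gives
$$
|\partial^{\alpha}(\varphi T_y\chi)(t)|\leq\sigma_l(\varphi)\sigma_l(\chi)(2/l)^{|\alpha|}M_{|\alpha|}e^{-A(lr)}.
$$
Here $2/l\leq1/h$. Since $|t|,|y|\leq2r$, we also have $A(h|t|)+A(h|y|)\leq2A(2hr)\leq A(lr)+\ln c_0$, and $(i)$ follows.

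For $(ii)$, the inequalities $A(h|t|)\leq A(l|t-y|)+A(l|y|)$ and $M_{p+1}\leq c_0H^{p+1}M_p$ show that $\sigma_h(T_y\chi)$ and $\sigma_h(T_y\partial_j\chi)$, $1\leq j\leq n$, are at most $Ce^{A(l|y|)}\sigma_l(\chi)$. By the mean value inequality for the functions $y\mapsto\partial^{\alpha}\chi(t-y)$, the mapping is locally Lipschitz.
\end{proof}

By $(i)$ with $y=0$, multiplication by a test function is continuous on $\GS$. The product of $f\in\GSd$ and $\varphi\in\GS$ is therefore defined by $\langle f\varphi,\theta\rangle=\langle f,\varphi\theta\rangle$, and $\varphi\mapsto f\varphi$ is continuous for the weak-$*$ topology of $\GSd$.

\subsection{Translation-Modulation Invariant Spaces}

Following \cite{DPPV}, a Banach space $E$ is a \textit{TMIB space of class $*-\dagger$} if the inclusions $\GS\subseteq E\subseteq\GSd$ are continuous and dense, translations and modulations preserve $E$ and, for some $\tau>0$ (resp., for every $\tau>0$) and a corresponding $C$,
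\begin{equation}\label{tmib}
\|T_x\|_{E\rightarrow E}\leq Ce^{A(\tau|x|)}\quad\mbox{and}\quad\nu_E(\xi):=\|M_{-\xi}\|_{E\rightarrow E}\leq Ce^{M(\tau|\xi|)}.
\end{equation}
The strong duals of such spaces are the \textit{DTMIB spaces of class $*-\dagger$}. From now on, $E$ is a space of either kind. We use the following facts from \cite[Section 3]{DPPV}, in particular Proposition 3.2 and Corollary 3.5 there. The space $E$ is continuously included in $\GSd$, the function $\nu_E$ is measurable and satisfies \eqref{tmib}, and for $e\in E$ and $\varphi\in\GS$ we have $e\varphi\in E$ with
\begin{equation}\label{module}
\|e\varphi\|_E\leq\|e\|_E\|\varphi\|_{\FL},\quad\mbox{where}\quad\|\varphi\|_{\FL}:=\int_{\RR^n}|\mathcal F^{-1}\varphi(\xi)|\nu_E(\xi)d\xi.
\end{equation}

The next estimate is a version of \cite[Lemmas 2.2 and 3.7]{DP} and rests on the same routine computation.

\begin{lemma}\label{decay}
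For every sufficiently large $h$ (resp., for every $h>0$) there is $C$ such that
$$
\|T_x\varphi\,T_y\chi\|_{\FL}\leq C\sigma_{2Hh}(\varphi)\sigma_{2Hh}(\chi)e^{-A(h|x-y|)},\quad x,y\in\RR^n,\ \varphi,\chi\in\SSS_{2Hh}.
$$
\end{lemma}

\begin{proof}
For the values of $h$ in question, \eqref{tmib} holds with $\tau:=h/(H\sqrt n)$. If $u\in\SSS_h$, then
$$
|\xi_j|^p|\mathcal F^{-1}u(\xi)|\leq\|\partial_j^pu\|_{L^1}\leq C\sigma_h(u)h^{-p}M_p,\quad p\in\NN,\ 1\leq j\leq n.
$$
Choosing $j$ with $|\xi_j|\geq|\xi|/\sqrt n$ and optimising over $p$, we get
$$
|\mathcal F^{-1}u(\xi)|\leq C\sigma_h(u)e^{-M(H\tau|\xi|)}\leq C\sigma_h(u)e^{-2M(\tau|\xi|)}.
$$
Hence $\|u\|_{\FL}\leq C\sigma_h(u)$, by \eqref{tmib} and \eqref{assoc}. As the norm of $\FL$ is translation invariant, it remains to take $u=\varphi T_{y-x}\chi$ and apply Lemma \ref{leibniz} $(i)$.
\end{proof}

\section{Amalgam spaces}

\subsection{Uniformly concentrated partitions of unity}

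\begin{definition}[{\cite[Definition 3.1]{DP}}]\label{ucpu}
A countable family $\Psi=\{\psi_{\lambda}\}_{\lambda\in\Lambda}$ in $\GS$ is a \textit{uniformly concentrated partition of unity} (UCPU) \textit{of class $*-\dagger$} with points $\{y_{\lambda}\}_{\lambda\in\Lambda}\subseteq\RR^n$ if:
\begin{itemize}
\item[$(1)$] $\sup_{\lambda}\sigma_h(T_{-y_{\lambda}}\psi_{\lambda})<\infty$ for every $h>0$ (resp., for some $h>0$);
\item[$(2)$] $\sup_{x\in\RR^n}|\{\lambda\in\Lambda\,|\,x\in y_{\lambda}+K\}|<\infty$ for each compact $K\subseteq\RR^n$;
\item[$(3)$] the sets $y_{\lambda}+U$ cover $\RR^n$ for some bounded open neighbourhood $U$ of $0$;
\item[$(4)$] $\sum_{\lambda}\psi_{\lambda}=1$ pointwise.
\end{itemize}
\end{definition}

By $(2)$, the number of indices $\lambda$ with $y_{\lambda}\in x+\mathbf n+[0,1]^n$ is bounded uniformly in $x\in\RR^n$ and $\mathbf n\in\ZZ^n$. Summing the second inequality in \eqref{assoc} cube by cube, we obtain
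\begin{equation}\label{sum}
\sup_{x\in\RR^n}\sum_{\lambda\in\Lambda}e^{-A(h|x-y_{\lambda}|)}<\infty,\quad h>0.
\end{equation}

\begin{remark}\label{exist}
UCPUs always exist (cf. \cite[Remark 3.4]{DP}). Indeed, the $\ZZ^n$-translates of $\psi:=\mathbf 1_{[0,1)^n}*e^{-\pi|\cdot|^2}$ add up to $1$, and Cauchy's inequalities give $|\partial^{\alpha}\psi(x)|\leq C_r\alpha!r^{-|\alpha|}e^{-|x|^2}$ for every $r>0$. By $(M.6)$, $\alpha!\leq c_0L_0^{|\alpha|}M_{|\alpha|}$ and $e^{A(\rho)}\leq c_0e^{L_0\rho}$, so $\psi$ belongs to every $\SSS_h$.
\end{remark}

We shall use one discrete and one continuous decomposition of a test function.

\begin{lemma}\label{decomp}
Let $\Psi$ be a UCPU of class $*-\dagger$ and let $\varphi,\chi\in\GS$. Then
$$
\varphi=\sum_{\lambda\in\Lambda}\varphi\psi_{\lambda}\quad\mbox{and}\quad\|\chi\|_{L^2}^2\,\varphi=\int_{\RR^n}\varphi\,T_x(\chi\overline{\chi})\,dx,
$$
where the series and the improper Riemann integral converge absolutely in $\GS$.
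\end{lemma}

\begin{proof}
For every $h>0$ (resp., for some $h>0$), Lemma \ref{leibniz} shows that the integrand is continuous with values in $\SSS_h$ and that
$$
\sigma_h(\varphi\psi_{\lambda})\leq Ce^{-A(h|y_{\lambda}|)},\qquad\sigma_h(\varphi\,T_x(\chi\overline{\chi}))\leq Ce^{-A(h|x|)}.
$$
Absolute convergence follows from \eqref{sum} and \eqref{assoc}. Evaluation at points of $\RR^n$ identifies the limits.
\end{proof}

\subsection{The main result}

Let $\Eloc$ be the space of those $f\in\GSd$ for which $f\varphi\in E$ whenever $\varphi\in\GS$. The following facts are derived in \cite[Lemma 3.11]{DP} from the factorisation theorem, but the closed graph theorem suffices.

\begin{lemma}\label{closed}
If $f\in\Eloc$, then $\GS\rightarrow E$, $\varphi\mapsto f\varphi$, is continuous. Consequently, so is $\RR^n\rightarrow E$, $x\mapsto fT_x\chi$, for each $\chi\in\GS$.
\end{lemma}

\begin{proof}
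The first mapping has closed graph, because it is continuous for the weak-$*$ topology of $\GSd$. Apply the closed graph theorem on the Fr\'echet space $\GS$ (resp., on each of the Banach spaces $\SSS_h$). The second assertion follows by Lemma \ref{leibniz} $(ii)$.
\end{proof}

Fix a weight $\eta$ of class $\dagger$, a window $\chi\in\GS\setminus\{0\}$ and a UCPU $\Psi$ with points $\{y_{\lambda}\}_{\lambda\in\Lambda}$. To $f\in\Eloc$ we attach the function $F$ and the sequence $a$ given by
\begin{equation}\label{Fa}
F(x):=\|fT_x\chi\|_E\,\eta(x),\qquad a_{\lambda}:=\|f\psi_{\lambda}\|_E\,\eta(y_{\lambda}).
\end{equation}
For $1\leq p\leq\infty$, the \textit{amalgam space} $W(E,L^p_{\eta})$ and its discrete counterpart $W_{\Psi}(E,L^p_{\eta})$ consist of the $f\in\Eloc$ for which, respectively,
$$
\|f\|_{p,\chi,\eta}:=\|F\|_{L^p(\RR^n)}<\infty\quad\mbox{and}\quad\|f\|_{p,\Psi,\eta}:=\|a\|_{\ell^p(\Lambda)}<\infty.
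$$
The subspace $W(E,\mathcal C_{\eta,0})$ of $W(E,L^{\infty}_{\eta})$ is defined by requiring that $x\mapsto\|fT_x\chi\|_E$ belong to $\mathcal C_{\eta,0}$; by Lemma \ref{closed}, this means just that $F\in L^{\infty}_0$. The subspace $W_{\Psi}(E,\mathcal C_{\eta,0})$ of $W_{\Psi}(E,L^{\infty}_{\eta})$ is defined by requiring that $a\in c_0(\Lambda)$. The seminorm $\|\cdot\|_{p,\Psi,\eta}$ is a norm, since $\langle f,\varphi\rangle=\sum_{\lambda}\langle f\psi_{\lambda},\varphi\rangle$ by Lemma \ref{decomp}.

\begin{theorem}\label{main}
Suppose that $E$ is a TMIB or DTMIB space of class $*-\dagger$ and that $\eta$ is a weight of class $\dagger$. Then, for every window $\chi\in\GS\setminus\{0\}$ and every UCPU $\Psi$ of class $*-\dagger$,
$$
W(E,L^p_{\eta})=W_{\Psi}(E,L^p_{\eta}),\ 1\leq p\leq\infty,\quad\mbox{and}\quad W(E,\mathcal C_{\eta,0})=W_{\Psi}(E,\mathcal C_{\eta,0}),
$$
and $\|\cdot\|_{p,\chi,\eta}$ and $\|\cdot\|_{p,\Psi,\eta}$ are equivalent norms. In particular, up to equivalence of norms, these spaces depend neither on $\chi$ nor on $\Psi$.
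\end{theorem}

The proof rests on the inequality announced in the introduction.

\begin{lemma}\label{key}
Let $\varphi\in\GS$ and let $f\in\GSd$ satisfy $f\psi_{\lambda}\in E$ for all $\lambda\in\Lambda$. If the series below converges, then $f\varphi\in E$ and
\begin{equation}\label{sqrt}
\|f\varphi\|_E\leq\bigg(\sum_{\lambda\in\Lambda}\|f\psi_{\lambda}\|_E^{1/2}\,\|\varphi\psi_{\lambda}\|_{\FL}^{1/2}\bigg)^2.
\end{equation}
\end{lemma}

\begin{proof}
Denote the terms of the series by $b_{\lambda}$ and set $e_{\lambda,\mu}:=f\varphi\psi_{\lambda}\psi_{\mu}$. By \eqref{module}, $e_{\lambda,\mu}\in E$ and
$$
\|e_{\lambda,\mu}\|_E\leq\|f\psi_{\lambda}\|_E\|\varphi\psi_{\mu}\|_{\FL},\qquad\|e_{\lambda,\mu}\|_E\leq\|f\psi_{\mu}\|_E\|\varphi\psi_{\lambda}\|_{\FL}.
$$
The geometric mean of these bounds is $b_{\lambda}b_{\mu}$. Thus $\sum_{\lambda,\mu}e_{\lambda,\mu}$ converges absolutely in $E$ to an element of norm at most $(\sum_{\lambda}b_{\lambda})^2$. This element is $f\varphi$, because Lemma \ref{decomp} gives $\sum_{\mu}e_{\lambda,\mu}=f\varphi\psi_{\lambda}$ and $\sum_{\lambda}f\varphi\psi_{\lambda}=f\varphi$ in the weak-$*$ topology of $\GSd$.
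\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h$ so large (resp., so small) that Lemma \ref{decay} applies, $\sigma_{2Hh}(\chi)$ and $\sup_{\lambda}\sigma_{2Hh}(T_{-y_{\lambda}}\psi_{\lambda})$ are finite, and \eqref{weight} holds with $\tau:=h/H^2$. Put
$$
k_{\lambda}(x):=e^{-A(\tau|x-y_{\lambda}|)}\in(0,1].
$$
No constant below depends on $f$, $x$ or $\lambda$. By \eqref{sum} and \eqref{assoc},
\begin{equation}\label{schur}
\sum_{\lambda\in\Lambda}k_{\lambda}(x)\leq C\quad\mbox{and}\quad\int_{\RR^n}k_{\lambda}(x)dx\leq C.
\end{equation}
Two applications of \eqref{assoc} give $e^{-A(h|x-y_{\lambda}|)}\leq c_0^3k_{\lambda}(x)^4\leq c_0^3k_{\lambda}(x)^3$. Hence, by Lemma \ref{decay} and \eqref{weight},
\begin{equation}\label{kernel}
\|\psi_{\lambda}T_x\chi\|_{\FL}+\|\psi_{\lambda}T_x\overline{\chi}\|_{\FL}\leq Ck_{\lambda}(x)^3,\qquad\frac{\eta(x)}{\eta(y_{\lambda})}+\frac{\eta(y_{\lambda})}{\eta(x)}\leq\frac{C}{k_{\lambda}(x)}.
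\end{equation}
Let $f\in\Eloc$ be arbitrary and let $F$ and $a$ be given by \eqref{Fa}. Sums and integrals of non-negative quantities are allowed to be infinite.

\smallskip
STEP 1: Two pointwise inequalities.

Lemma \ref{key} with $\varphi=T_x\chi$ and \eqref{kernel} give the first inequality in
\begin{equation}\label{F-by-a}
F(x)\leq C\bigg(\sum_{\lambda\in\Lambda}a_{\lambda}^{1/2}k_{\lambda}(x)\bigg)^2\leq C\sum_{\lambda\in\Lambda}a_{\lambda}k_{\lambda}(x);
\end{equation}
the second follows from the Cauchy-Schwarz inequality and \eqref{schur}. For the reverse direction, take $\varphi=\psi_{\lambda}$ in the integral formula of Lemma \ref{decomp}. By Lemma \ref{closed} we may multiply by $f$ under the integral sign, so that
$$
\|\chi\|_{L^2}^2\,f\psi_{\lambda}=\int_{\RR^n}(fT_x\chi)(\psi_{\lambda}T_x\overline{\chi})\,dx\quad\mbox{in }E.
$$
Now \eqref{module} and \eqref{kernel} yield
\begin{equation}\label{a-by-F}
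a_{\lambda}\leq C\int_{\RR^n}F(x)k_{\lambda}(x)dx.
\end{equation}

\smallskip
STEP 2: The global components $L^p_{\eta}$.

For $p=\infty$, the equivalence of $\|F\|_{L^p}$ and $\|a\|_{\ell^p}$ is immediate from \eqref{F-by-a}, \eqref{a-by-F} and \eqref{schur}. For $1\leq p<\infty$, the same estimates and H\"older's inequality give
$$
F(x)^p\leq C\sum_{\lambda\in\Lambda}a_{\lambda}^pk_{\lambda}(x)\quad\mbox{and}\quad a_{\lambda}^p\leq C\int_{\RR^n}F(x)^pk_{\lambda}(x)dx.
$$
Integrate the first over $x$ and sum the second over $\lambda$. By \eqref{schur}, we obtain $\|F\|_{L^p}\leq C\|a\|_{\ell^p}$ and $\|a\|_{\ell^p}\leq C\|F\|_{L^p}$.

\smallskip
STEP 3: The global component $\mathcal C_{\eta,0}$.

By STEP 2, we may suppose that $F$ and $a$ are bounded. Each $k_{\lambda}$ vanishes at infinity, so \eqref{F-by-a} and \eqref{schur} give
$$
\limsup_{|x|\rightarrow\infty}F(x)\leq C\sup_{\lambda\notin\Lambda_0}a_{\lambda}
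$$
for every finite $\Lambda_0\subseteq\Lambda$, with $C$ independent of $\Lambda_0$. Thus $a\in c_0(\Lambda)$ implies $F\in L^{\infty}_0$. Conversely, for compact $K\subseteq\RR^n$, \eqref{a-by-F} and \eqref{schur} give
$$
a_{\lambda}\leq C\|F\|_{L^{\infty}(\RR^n\setminus K)}+C\|F\|_{L^{\infty}}\int_Kk_{\lambda}(x)dx,
$$
with $C$ independent of $K$. The last term is summable over $\lambda$ by \eqref{schur}, and so belongs to $c_0(\Lambda)$. Thus $F\in L^{\infty}_0$ implies $a\in c_0(\Lambda)$.

The final assertion follows because the continuous definitions do not involve $\Psi$, the discrete ones do not involve $\chi$, and a UCPU exists by Remark \ref{exist}.
\end{proof}

\begin{remark}
The requirement $f\in\Eloc$ in the definition of the discrete spaces is automatically fulfilled. Suppose only that $f\in\GSd$, that $f\psi_{\lambda}\in E$ for all $\lambda$, and that $a$ is bounded. For any $\chi\in\GS\setminus\{0\}$, \eqref{schur} and \eqref{kernel} with $x=0$ show that the series in \eqref{sqrt} converges for $\varphi=\chi$. Hence $f\chi\in E$ by Lemma \ref{key}.
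\end{remark}

\begin{remark}
In \cite{DP}, Theorem \ref{main} is proved under the further condition $(M.2)^*$: there is an integer $N\geq1$ such that $2A_p/A_{p-1}\leq A_{Np}/A_{Np-1}$ for all large $p$. We have used neither this nor the covering condition $(3)$ of Definition \ref{ucpu}.
\end{remark}

\end{document}
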